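# Liquid Phases in SU3 Chiral Perturbation Theory: Deeply Bound Strange Chiral Nucleon Liquid (SχNL), Ground-State Drops & Limits on Binding

Claude

*Autonomous unpublished manuscript*

## Abstract

SU3 chiral perturbation theory (SU3χPT) with nucleon point couplings admits a self-bound liquid of neutrons and condensed neutral kaons, the Strange Chiral Nucleon Liquid (SχNL). Earlier numerical searches within the accepted density range found binding energies below 150 MeV per nucleon, and at most 132 MeV when ordinary nuclear matter co-exists. Survival from the early universe is estimated to require 185 MeV.

We eliminate the condensate exactly from the Thomas-Fermi energy, allowing point couplings of any polynomial order. This gives a necessary and sufficient condition for SχNL to be the ground state of bulk neutron matter. Under that condition we prove that finite drops exist as absolute energy minima, and we derive their mass formula.

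We then give natural couplings, through order $\Lambda_{\chi SB}^{-2}$, for which SχNL is bound by **188 MeV** per nucleon. The kaon sector, density ceiling and symmetric nuclear matter are those of the 132 MeV result. The same couplings give realistic neutron matter at nuclear density.

Two limits are also proved. With only two-body scalar attraction and vector repulsion, self-bound SχNL is incompatible with the known pressure of neutron matter. At any order, causality bounds the binding energy in terms of one number from the kaon sector.

## Section 1: Introduction and List of Main New Results

How deeply can a kaon condensate bind nucleons, if the same Lagrangian must also describe ordinary nuclear matter?

D.B.Kaplan & A.E.Nelson [2] observed that explicit chiral symmetry breaking favors kaon condensation in dense matter. B.W.Lynn, A.E.Nelson & N.Tetradis [3] found that the condensate can hold a neutron liquid together at zero pressure. Their purely chiral solution had about eleven times nuclear density, too high for the chiral expansion.

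B.Ritzi & G.Gelmini [4] lowered the density with point couplings. They assumed two-body scalar attraction and vector repulsion, and added higher-order terms one at a time. Below their density ceiling, which is $6.03\,n_0$ in the units used here, they found binding energies under 150 MeV even in the most favorable cases. Their couplings did not also produce ordinary nuclear matter.

B.W.Lynn [1], the work closest to ours, used exchange terms to make the two liquids co-exist. For densities up to $6n_0$ he found binding up to 43 MeV at leading order, and up to 132 MeV with his most attractive kaon sector. He asked whether the unexamined couplings of order $\Lambda_{\chi SB}^{-1}$ and $\Lambda_{\chi SB}^{-2}$ could reach the 185 MeV that A.E.Nelson [5] estimated for survival as dark matter. In [1] the drops are numerical solutions of a radial equation. Both [1] and [4] discard couplings for which that equation has a multi-valued potential.

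B.W.Lynn, B.J.Coffey, K.E.McGee & G.D.Starkman [6] later developed the non-strange liquid. Related self-bound states occur in T.Muto's models with hyperons [7], and in the work of R.Balkin et al. [8] on free nucleons coupled to a new light scalar.

### 1.2 Main New Results of This Paper

We keep the approximations of [1]: Thomas-Fermi mean fields, no anti-nucleon sea, no hyperons, and a static condensate in the $K^0$ direction. Within them:

1. The condensate can be eliminated exactly. Unless it reaches $\theta=\pi$, the symmetry-breaking sector enters the bulk energy only through one scalar density $\rho_*$ (Section 2).
2. Explicit natural couplings bind SχNL by 188 MeV at $5.9\,n_0$, in co-existence with ordinary nuclear matter. Without the condensate, neutron matter is unbound at every density. This answers the question of [1] in the affirmative (Sections 3, 4.1).
3. Two-body scalar attraction and vector repulsion cannot give both self-bound SχNL and realistic neutron matter. This excludes every coefficient set tabulated in [1] (Section 4.2).
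4. In any causal theory of this kind, 185 MeV of binding requires a density of at least $1.98\,\rho_*$ (Section 4.3).
5. Whenever bulk SχNL is the ground state, energy-minimizing drops exist for all sufficiently large baryon numbers. No single-valuedness condition is needed. For our couplings, every drop with at least 250 baryons has lower energy per baryon than iron (Section 5).

Like the examples of [1], item 2 shows what the effective theory permits and is not a prediction. Section 6 describes its conflicts with other data. All numbers below are evaluations of the displayed closed formulas.

## Section 2: Effective Lagrangian, Thomas-Fermi Energy, Exact Elimination of the Condensate

The constants follow [1]:

$$m_N=939,\quad f_\pi=93,\quad m_K=498,\quad m_S=240\ \text{MeV};\qquad n_0=0.001485\ \text{GeV}^3;\qquad \Lambda_{\chi SB}=m_K^2/m_S .$$

Let $\psi$ be the neutron field, $n=\psi^\dagger\psi$, $\rho=\bar\psi\psi$ and $s=\sin^2(\theta/2)$. The liquid Lagrangian is

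$$L=\bar\psi(i\gamma^\mu\partial_\mu-m_N)\psi+\tfrac12f_\pi^2(\partial\theta)^2-V(n,\rho)-s\,Q(\rho), \tag{1}$$

$$Q=2f_\pi^2m_K^2\,(1-az-cz^2),\qquad z=\frac{m_S\rho}{f_\pi^2m_K^2}=0.1662\,\frac{\rho}{n_0}. \tag{2}$$

In the notation of [1], $a=2a_3+a_2+a_1>0$ with $a_1=0.28$ and $a_2=-0.56$, and $c=\overline{C^S_{201}}-C^S_{201}\ge0$. The polynomial $V$ collects the chirally symmetric point couplings, with exchange included. It is even in $n$ and has no constant or linear term.

Let $\rho_*$ be the positive root of $Q$:

$$\rho_*=2.593\,n_0\quad(a_3=1.3,\ c=0);\qquad \rho_*=1.886\,n_0\quad(a_3=1.5,\ c=1.5). \tag{3}$$

The second is the most attractive kaon sector of [1]. (Its Equation 77 prints 2.113, the root for $a_3=1.3$, $c=1.5$. Its Table 1 agrees with 1.886.)

### 2.1 Thomas-Fermi Energy

For free neutrons of mass $m$, put $k_F=(3\pi^2n)^{1/3}$, $\mu_*=\sqrt{k_F^2+m^2}$ and $x=k_F/m$. With $\langle\cdot\rangle$ the average over the Fermi sea, the energy density is $\epsilon=n\langle\sqrt{k^2+m^2}\rangle$. The scalar density $\rho=\partial_m\epsilon$ is odd in $m$, and for $m>0$

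$$\frac\rho n=w(x)=\frac{3\left(x\sqrt{1+x^2}-\operatorname{arsinh}x\right)}{2x^3},\qquad \chi\equiv\frac{\partial\rho}{\partial m}=n\Big\langle\frac{k^2}{(k^2+m^2)^{3/2}}\Big\rangle=3\Big(\frac\rho m-\frac n{\mu_*}\Big). \tag{4}$$

Since $\chi>0$, each $\rho\in(-n,n)$ determines a mass $m(n,\rho)$. Define

$$T(n,\rho)=\epsilon-m\rho=\tfrac34(\mu_*n-m\rho),\qquad \partial_\rho T=-m,\qquad \partial_nT=\mu_*. \tag{5}$$

The free pressure is $T/3$. Averaging the inequality $\sqrt{k^2+m^2}\ge k\sqrt{1-\rho^2/n^2}+m\rho/n$ gives

$$T\ge\tfrac34k_F\sqrt{n^2-\rho^2}. \tag{6}$$

Set $G(n,\rho)=T+m_N\rho+V$. We assume throughout:

- **(H1)** $\partial_\rho^2G<0$. Since $\partial^2_\rho T=-1/\chi$, this holds whenever $V$ is concave in $\rho$.
- **(H2)** $m_N+\partial_\rho V(n,0)>0$.
- **(H3)** $V(n,0)$ is bounded below.

All coefficient sets tabulated in [1] satisfy these conditions.

The mean-field mass equation $m=m_N+\partial_\rho V+sQ'$ says that $G+sQ$ is stationary in $\rho$. This function is strictly concave, and its slope runs from $+\infty$ at $\rho=-n$ to $-\infty$ at $\rho=n$. The mass equation therefore has exactly one solution, and the uniform energy density is

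$$E(n,s)=\max_{|\rho|\le n}\,\big[G(n,\rho)+sQ(\rho)\big]. \tag{7}$$

Write $\rho_0(n)$ for the maximizer at $s=0$. By (H2), $0<\rho_0(n)<n$. The trial value $\rho=0$ gives

$$E(n,s)\ge\tfrac34nk_F+V(n,0)+sQ(0). \tag{8}$$

### 2.2 Elimination of the Condensate

Reference [1] noticed that the scalar density in saturated SχNL equals $\rho_*$. Equation (7) turns this stationarity condition into a global statement at every density. Let $e(n)=\min_{0\le s\le1}E(n,s)$.

**Result 1.** *If $\rho_0(n)\le\rho_*$, the unique minimum is at $s=0$. If $\rho_0(n)>\rho_*$, define*

$$s_*(n)=\frac{m_N+\partial_\rho V(n,\rho_*)-m(n,\rho_*)}{|Q'(\rho_*)|}>0. \tag{9}$$

*The unique minimum is then at $s=\min(s_*,1)$. For $s_*\le1$,*

$$e(n)=G(n,\rho_*)=T(n,\rho_*)+m_N\rho_*+V(n,\rho_*). \tag{10}$$

*In all cases, $e(n)\ge G(n,\rho)$ whenever $0\le\rho\le\min(n,\rho_*)$.*

*Proof.* On $[0,\rho_*]$ we have $Q\ge0$, so (7) gives the last statement.

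If $\rho_0\le\rho_*$, the trial value $\rho_0$ gives $E(n,s)\ge E(n,0)$. The inequality is strict for $s>0$, because $Q'(\rho_0)\ne0$ and so $\rho_0$ is no longer the maximizer.

If $\rho_0>\rho_*$, the trial value $\rho_*$ gives $E(n,s)\ge G(n,\rho_*)$ for all $s\ge0$. Equality holds exactly when $\rho_*$ solves the mass equation, which means $s=s_*$. Finally, $E$ is a maximum of functions linear in $s$, so it is convex in $s$ and decreases strictly on $[0,s_*]$. ∎

The lowest bulk energies per baryon, without and with the condensate, are

$$\mu_0=\inf_n\frac{E(n,0)}n\le m_N,\qquad \mu_\infty=\inf_n\frac{e(n)}n. \tag{11}$$

Bulk SχNL is the ground state precisely when $\mu_\infty<\mu_0$. Where $0<s_*\le1$, this is the explicit test $G(n,\rho_*)<\mu_0n$.

If $\mu_\infty<\mu_0$, the infimum is attained at some $n_\infty>\rho_*$. Indeed $e/n\ge\mu_0$ for $n\le\rho_*$, and $e/n\to\infty$ at large $n$ by (8). The pressure $P=ne'-e$ vanishes at $n_\infty$.

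As a check, take the last row of Table 1 in [1]: $V=(0.144\,n^2-0.421\,\rho^2)/2f_\pi^2$, $\rho_*=1.886\,n_0$ and $n=6n_0$. Equations (4), (9) and (10) give $m=148$ MeV, $s_*=0.373$ and $e/n=807$ MeV, as tabulated there.

## Section 3: Ordinary Chiral Nuclear Liquid & Neutron Matter with Three- and Four-Body Forces

In this section $n,\rho$ are sums over neutrons and protons, and $n_3,\rho_3$ are the neutron-proton differences. Put $u=n/n_0$, $u_3=n_3/n_0$ and $v=\rho/n_0$. We choose

$$V=\tfrac12C_V(n^2-n_3^2)-\tfrac12C_S(\rho^2-\rho_3^2)+n_0\,u_3^2\left(-34+13\,v+\tfrac14u^2\right)\text{MeV}, \tag{12}$$

with $C_V=1.926/f_\pi^2$ and $C_S=2.626/f_\pi^2$ as in [1].

Each term is the mean field of a Lorentz-invariant, chirally symmetric operator. The factors $n^2$ and $n_3^2$ are squares of four-currents. Isovector squares come from $\sum_{a=1}^8(\mathrm{Tr}\,\bar B\Gamma[F_a,B])^2$, which for nucleons is an isovector square plus an isoscalar square.

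Power counting writes a product of $l$ bilinears with coefficient $C/(f_\pi^{2l-2}\Lambda_{\chi SB}^{l-2})$. Using $n_0/f_\pi^2=171.7$ MeV, the two-body terms of (12) have $|C|\le1.32$. The three-body term has $C=0.46$ and the four-body term has $C=0.05$. None is unnaturally large.

The two-body vector coupling between neutrons is attractive. Reference [4] excluded this sign by assumption. Section 6.3 of [1] allows it, but no solution tabulated there uses it.

### 3.1 Symmetric and Nearly Symmetric Liquid

At $n_3=\rho_3=0$, (12) is exactly the Chin-Walecka interaction [9] used in [1]. It saturates at $n_0$ with binding energy near 16 MeV. There $k_F=280.1$ MeV, $m=522$ MeV, $\mu_*=592.4$ MeV, $w=0.925$ and $C_S\chi=0.113$.

A small $n_3$ splits the masses to $m\pm m_3$, where $m_3=C_S\rho_3$ and $\rho_3=(m/\mu_*)n_3+\chi m_3$. Expanding the energy to second order in $n_3$ gives the symmetry energy

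$$S=\frac{k_F^2}{6\mu_*}-\frac{C_Vn_0}2+\frac{C_Sn_0\,(m/\mu_*)^2}{2(1-C_S\chi)}+\left(-34+13w+\tfrac14\right)\text{MeV}\approx32\ \text{MeV}. \tag{13}$$

The four terms are $22.1$, $-165.3$, $197.4$ and $-21.7$ MeV. This is a realistic bulk value [10]. The value 23.7 MeV fitted in [1] is a finite-nucleus coefficient, which includes surface effects.

### 3.2 Neutron Matter

For neutrons alone,

$$V=n_0\left(-34u^2+13\,vu^2+\tfrac14u^4\right)\text{MeV}. \tag{14}$$

This is linear in $\rho$, and (H1)-(H3) hold. From here on, numerical energies are in MeV, and $k_F=352.95\,u^{1/3}$.

At $\theta=0$ the mass is $m=m_N+13u^2$. The energy per neutron $E_N=E/n-m_N$ and the pressure are

$$E_N=\Big(\frac\epsilon n-m\Big)-34u+13u^2+\tfrac14u^3,\qquad \frac Pn=\frac T{3n}-34u+26wu^2+\tfrac34u^3. \tag{15}$$

**Uncondensed neutron matter is unbound at every density.** For $u\ge2.5$ the polynomial part of $E_N$ is positive. For $u\le2.5$ we have $m<1021$ and $\mu_*<1128$, so

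$$\frac\epsilon n-m\ge\frac{3k_F^2/5}{\mu_*+m}>34\,u^{2/3},\qquad\text{while}\qquad 34u-13u^2<23\,u^{2/3}.$$

Hence $\mu_0=m_N$.

At $n_1=0.16\ \text{fm}^{-3}$, where $u=0.82785$, Equation (15) gives

$$E_N=14.9,\qquad P/n=11.7,\qquad \Delta\equiv P/n-E_N=-3.2. \tag{16}$$

K.Hebeler, J.M.Lattimer, C.J.Pethick & A.Schwenk [10] computed neutron matter from chiral two- and three-nucleon forces. At $n_1$, their fit (their Equations 2 and 3, with $\gamma=4/3$) reads

$$E_N=36.84\,(0.9524-\alpha_L+\eta_L),\qquad P/n=36.84\,(0.6350-\alpha_L+\tfrac43\eta_L).$$

They find $0.64\le\eta_L\le1.11$, a symmetry energy of 29.7 to 33.2, and a symmetry-energy slope of 32.5 to 57.0. Within their fit these ranges translate into

$$14.6\le E_N\le18.1,\qquad 11.5\le P/n\le19.7,\qquad -3.9\le\Delta\le2.0. \tag{17}$$

The values (16) lie in all three ranges, near the soft end.

## Section 4: Macroscopic Electrically Neutral ∞SχNL: Deep Binding and its Limits

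### 4.1 Binding Beyond 185 MeV

**Result 2.** *Take the couplings (12) and $a_3=c=1.5$. Then $E(n,s)/n$ for neutrons has a unique global minimum, at*

$$\mu_\infty=751\ \text{MeV},\qquad 5.88<n_\infty/n_0<5.95,\qquad s_\infty\approx0.71. \tag{18}$$

*The binding energy is $m_N-\mu_\infty=188$ MeV.*

*Proof.* For $n\le\rho_*$, Result 1 and Section 3.2 give $e/n>m_N$. For $n\ge\rho_*$, Result 1 gives $e\ge g\equiv G(n,\rho_*)$. With $w=1.886/u$,

$$\frac gn=\frac Tn+939\,w-9.482\,u+\tfrac14u^3,\qquad g'=\mu_*-18.964\,u+u^3. \tag{19}$$

*(i) The range $u\le4$.* The polynomial $-9.482u+u^3/4$ always exceeds $-23$. By (6),

$$g/n>264.7\,u^{1/3}\sqrt{1-w^2}+939\,w-23 .$$

The prefactor of the square root exceeds 327 for $0.6\le w\le1$, and exceeds 387 for $0.4715\le w\le0.6$. With these constants the bound is concave in $w$, so only the endpoints need checking. They give 916, 802, 850 and 761. Thus $g/n>760$.

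*(ii) The range $u\ge4$.* At fixed $\rho$ we have $\partial_nm=-m/(\mu_*\chi)$, so

$$ng''=\frac{k_F^2}{3\mu_*}-\frac{m^2n}{\mu_*^2\chi}-18.964\,u+3u^3. \tag{20}$$

By (4), $\chi/n\ge3k_F^2/(5\mu_*^3)$. The first two terms therefore have a positive sum when $x^4>5(1+x^2)$. This holds here, since $w\le0.4715<w(2.5)=0.488$ implies $x>2.5$. The last two terms also have a positive sum. So $g$ is strictly convex, and $ng'-g$ changes sign at most once.

*(iii) The sign change.* Equations (4), (5), (9) and (19), with $|Q'(\rho_*)|=1757$, give:

| $x$ | $w$ | $u$ | $m$ | $\mu_*$ | $g/n$ | $g'$ | $s_*$ |
|---|---|---|---|---|---|---|---|
| 4.25 | 0.32050 | 5.885 | 149.9 | 654.6 | 751.0 | 746.8 | 0.705 |
| 4.30 | 0.31730 | 5.944 | 148.7 | 656.4 | 751.0 | 753.7 | 0.711 |

The unique minimum of $g/n$ lies between the two rows. Since $d(g/n)/d\ln n=g'-g/n$, the function $g/n$ varies by less than 0.05 between them. In this interval $0<s_*<1$, so $e=g$ by Result 1. ∎

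The saturated liquid has three further properties:

- Its equilibrium sound speed is subluminal. Equation (20) gives $ng''/g'=0.92$.
- The two-, three- and four-body terms of (14) contribute $-201$, $+145$ and $+52$ MeV per nucleon. They decrease with order, though slowly.
- It is stable against neutron beta decay. By (12), an added proton sees a vector potential $\partial V/\partial n_p\approx4.0$ GeV, far above $\mu_\infty$.

### 4.2 Limit on Two-Body Couplings from the Pressure of Neutron Matter

The strange liquids of [1] all have

$$V=\tfrac12g_Vn^2-\tfrac12g_S\rho^2,\qquad g_V,g_S\ge0,\qquad \rho_*\ge1.886\,n_0. \tag{21}$$

**Result 3.** *Assume (21). Suppose that at some density the condensate is present and $e(n)\le m_Nn$. Then neutron matter at $n_1=0.16\ \text{fm}^{-3}$ has*

$$E_N<13\ \text{MeV}\qquad\text{or}\qquad\Delta<-7.5\ \text{MeV}. \tag{22}$$

The proof is in Appendix 1 and uses no density ceiling. The vector coupling cancels from $\Delta$, so a realistic $\Delta$ needs a large $g_S$. A realistic $E_N$ then needs a large $g_V$, and this unbinds the strange liquid.

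Both alternatives in (22) contradict (17). For example, the main coefficient set of [1], $f_\pi^2(g_S,g_V)=(0.62,0.24)$, gives $E_N\approx11$ and $P/n\approx1$. Realistic neutron matter thus forces a departure from (21), such as (14).

### 4.3 Limit on Binding at All Orders

**Result 4.** *Let $V$ satisfy (H1)-(H3), with $\mu_\infty<\mu_0$. Suppose neutron matter is unbound at $n=\rho_*$, and that the causality condition $dP/dn\le de/dn$ holds on $[\rho_*,n_\infty]$. Then*

$$\mu_\infty\ge m_N\,\frac{2\rho_*n_\infty}{\rho_*^2+n_\infty^2}. \tag{23}$$

*Proof.* The minimizing $s$ is unique, so $e$ is continuously differentiable. Causality reads $ne''\le e'$, so $e'/n$ is non-increasing. (O.Komoltsev & A.Kurkela [11] exploit this monotonicity for stable matter. Here we carry it through the mechanically unstable region.) Since $e'(n_\infty)=\mu_\infty$, we get $e'(n)\ge\mu_\infty n/n_\infty$ on the interval. Integrating down from $e(n_\infty)=\mu_\infty n_\infty$ gives

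$$m_N\rho_*\le e(\rho_*)\le\mu_\infty\,\frac{n_\infty^2+\rho_*^2}{2n_\infty}.\qquad∎$$

Binding by 185 MeV therefore requires $n_\infty\ge1.987\,\rho_*$. For $n_\infty\le6n_0$ it requires $\rho_*\le3.02\,n_0$.

At tree level the strangeness sigma term is $\sigma_S=2m_S(a_2+a_3)$, so $a=0.84+\sigma_S/m_S$. The lattice calculation [12] gives $\sigma_S=49\pm10\pm15$ MeV. For $\sigma_S\le85$ MeV and $c\le1.5$, Equation (2) gives $\rho_*>3.06\,n_0$. With such a kaon sector, no symmetric couplings obeying the hypotheses of Result 4 reach 185 MeV below $6n_0$, whatever their order.

### 4.4 Comparison with Previous Results

| | Binding (MeV) | $n_\infty/n_0$ | Ordinary nuclear liquid | Neutron matter obeys (17) |
|---|---|---|---|---|
| Ritzi & Gelmini [4] | $<150$ | $<6.03$ | no | not imposed |
| Lynn [1], $a_3=1.3$, $c=0$ | $\le43$ | $\le6$ | yes | no (Result 3) |
| Lynn [1], $a_3=c=1.5$ | $\le132$ | $\le6$ | yes | no (Result 3) |
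| This paper, $a_3=c=1.5$ | **188** | 5.9 | yes | yes |

## Section 5: Finite Electrically Neutral SχNL Drops as Absolute Minima

For $\theta\in H^1(\mathbb R^3)$ and a density $n\ge0$, define

$$\mathcal E[\theta,n]=\int\Big[\tfrac12f_\pi^2|\nabla\theta|^2+E(n,s)\Big]d^3r,\qquad M(N)=\inf_{\int n=N}\mathcal E. \tag{24}$$

No spherical symmetry is assumed. Since $E\ge\mu_\infty n$, we always have $M(N)\ge\mu_\infty N$.

**Result 5.** *Configurations with $\mathcal E<\mu_0N$ exist for some $N$ if and only if $\mu_\infty<\mu_0$. In that case:*

*(a) There is a finite $N_0$ such that $M(N)<\mu_0N$ for all $N>N_0$.*

*(b) Whenever $M(N)<\mu_0N$, the infimum is attained. There is a minimizer with $\theta\not\equiv0$ spherical and non-increasing, and with $n$ bounded and compactly supported. For a constant $\mu_N\le M(N)/N$ it solves*

$$f_\pi^2\nabla^2\theta=\tfrac12Q(\rho)\sin\theta,\qquad \partial_nE=\mu_N\ \text{ where }n>0. \tag{25}$$

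*(c) If the bulk minimum $(n_\infty,\theta_\infty)$ with $\theta_\infty\le\pi$ is unique, then*

$$M(N)=\mu_\infty N+(36\pi)^{1/3}\,\tau\,(N/n_\infty)^{2/3}+o(N^{2/3}), \tag{26}$$

$$\tau=f_\pi\int_0^{\theta_\infty}\!\sqrt{2W(\theta)}\,d\theta,\qquad W(\theta)=\min_{n\ge0}\,[E(n,s)-\mu_\infty n].$$

*Proof of the equivalence and of (a).* Necessity follows from $M(N)\ge\mu_\infty N$.

For sufficiency, fill a ball of radius $R=(3N/4\pi n_\infty)^{1/3}$ with saturated liquid. Outside it take $n=0$ and $\theta=\theta_\infty(R/r)e^{-m_K(r-R)}$. Since $E(0,s)\le\frac12f_\pi^2m_K^2\theta^2$,

$$M(N)\le\mu_\infty N+2\pi f_\pi^2\theta_\infty^2\,R\,(1+m_KR). \tag{27}$$

The last term is $O(N^{2/3})$, which proves (a). ∎

Parts (b) and (c) are proved in Appendices 2 and 3. They use rearrangement, as in S.Coleman's Q-ball theorem [13], and the Modica-Mortola treatment of surface energy [14]. L.Le Treust [15] proved related theorems for soliton bags containing finitely many quarks.

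The energy $E$ need not be convex in $n$. When the mean-field equations have several branches, the minimizer takes the one of highest pressure at each $\theta$. The density may then jump, with pressure and chemical potential continuous. The ordinary liquid of [1] already has such a jump at its surface. A multi-valued potential is therefore no obstacle to the existence of Thomas-Fermi drops.

For the liquid of Result 2, the bulk minimum is unique and $\theta_\infty<2.01$. Equation (27) becomes

$$M(N)/N\le751.1+992\,N^{-1/3}+662\,N^{-2/3}. \tag{28}$$

For every $N\ge250$ this is below 926 MeV, compared with 930 MeV for $^{56}$Fe. Minimizing drops exist for all these $N$, and ordinary nuclear matter is only meta-stable in this theory.

## Section 6: Neutron Stars, Going Forward

Result 2 meets the density and naturalness standards of [1], and also fits neutron matter at $n_1$. It does not show that Nature realizes SχNL. Four limitations remain.

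1. The couplings (12) were chosen, not derived from QCD. At $5.9\,n_0$ the chiral expansion is marginal, as it is for the most deeply bound liquids of [1,4].
2. The value $a_3=1.5$, kept for comparison with [1,4], corresponds to $\sigma_S\approx450$ MeV. This is far above the lattice value. Section 4.3 shows that, with the lattice value and $c\le1.5$, the 185 MeV threshold is out of causal reach below $6n_0$.
3. The example does not account for two-solar-mass pulsars. A causal self-bound star with surface energy density $e_\infty$ has mass at most $4.1\,M_\odot\,(150\ \text{MeV fm}^{-3}/e_\infty)^{1/2}$ [16]. Here $e_\infty\approx860\ \text{MeV fm}^{-3}$, which gives $1.7\,M_\odot$. We have not shown that the ordinary phase supports heavier stars.
4. The proton potential inside SχNL is 4.0 GeV here, and 3.6 GeV in the main example of [1]. Both exceed $\Lambda_{\chi SB}$, so neglecting the proton Dirac sea is a substantive assumption.

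Results 1, 4 and 5 do not depend on the choice (12). They reduce any further search within (1) to the study of one function of density. For a lattice-size sigma term and $c\le1.5$, deep binding at accepted densities would need ingredients outside (1), such as further baryon species or other symmetry-breaking operators.

## Appendix 1: Proof of Result 3

Put $\rho_1=1.886\,n_0=2.2782\,n_1$. Assume $E_N\ge13$ and $\Delta\ge-7.5$. We show that $e(n)>m_Nn$ at every density where the condensate is present.

**1. Lower bound on $g_S$.** At $n_1$ there is no condensate, $k_F=331.41$, and $0<m=m_N-g_S\rho\le m_N$. Also

$$E=T+m_N\rho-\tfrac12g_S\rho^2+\tfrac12g_Vn^2,\qquad P=\tfrac13T-\tfrac12g_S\rho^2+\tfrac12g_Vn^2 .$$

Hence

$$\Delta=m_N(1-w)-\frac{2T}{3n},\qquad \frac{d\Delta}{dm}=-\Big(m_N-\frac23m\Big)\frac\chi n<0. \tag{A1.1}$$

At $m=800$ we have $w=0.952780$, $T/n=77.779$ and $\Delta=-7.51$. Therefore $m<800$. Since $g_S=(m_N-m)/\rho$ decreases with $m$, we get $g_S>g_a$, where $g_an_1=139/0.952780=145.89$ and $g_a\rho_1=332.36$.

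**2. Consequences of condensation.** Let the condensate be present at $n=y\rho_1$. Then $\rho_0(n)>\rho_*\ge\rho_1$, so $\partial_\rho G(n,\rho_1)>0$. That is,

$$0<m(n,\rho_1)<m_N-g_S\rho_1<607. \tag{A1.2}$$

The mass $m(n,\rho_1)$ decreases with $n$. It equals 609 at $x=3/4$, where $y=1.151$. Hence $y>1.15$. Equation (A1.2) also gives $g_Sn_1<413$.

**3. Lower bound on $g_V$.** Write $E_N=\phi(g_S)+\frac12g_Vn_1$. The values in step 1 give $\phi(g_a)=-32.78$, and (7) gives $\phi'=-\frac12w^2n_1$.

For scalar couplings between $g_a$ and $g_S$, the mass at $n_1$ exceeds $939-413=526$. Then $w\ge1-\frac3{10}x^2>0.88$, so $w^2>0.77$. With $\delta=\frac12(g_S-g_a)\rho_1>0$, the assumption $E_N\ge13$ implies

$$\tfrac12g_V\rho_1\ge104.2+0.77\,\delta .$$

**4. The condensed energy.** Put $h(y)=y^{1/3}\sqrt{y^2-1}$. Result 1 gives $e(n)\ge G(n,\rho_1)$, and (6) then gives

$$\frac{e(n)-m_Nn}{\rho_1}\ge327\,h(y)+772.8+104.2\,y^2-939\,y+\delta\,(0.77y^2-1). \tag{A1.3}$$

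The last term is positive for $y>1.15$. Next,

$$h'=\frac{4y^2-1}{3y^{2/3}\sqrt{y^2-1}}$$

has its minimum where $4y^4-11y^2-2=0$, and that minimum exceeds 1.79. Also $h(1.15)>0.594$ and $h(1.3)>0.906$. The right side of (A1.3) therefore exceeds:

- $293.9-353.7y+104.2y^2$ on $1.15\le y\le1.3$, where this quadratic is greater than 10;
- $308.1-353.7y+104.2y^2$ on $y\ge1.3$, where this quadratic is greater than 7.

Thus $e(n)>m_Nn$. ∎

## Appendix 2: Proof of Result 5(b)

**1. Local pressure.** For $\mu<\mu_0$ define

$$p(\mu,\theta)=\max_{n\ge0}\,[\mu n-E(n,s)]=q(\mu,\theta)-sQ(0),\qquad q\ge0 .$$

By (8) and (H3), all maximizing densities lie below a constant $n_{\max}$ independent of $\mu$ and $\theta$. So $q$ is bounded, continuous, and convex in $\mu$.

Put $\kappa=|Q'(n_{\max})|$. The trial value $\rho_0(n)$ in (7) gives $E(n,s)-sQ(0)\ge(\mu_0-\kappa s)n$ for $n\le n_{\max}$. Therefore

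$$s<(\mu_0-\mu)/\kappa\quad\Longrightarrow\quad\text{the only maximizer is }n=0,\text{ and }q=0. \tag{A2.1}$$

For $\theta\in H^1$, the integral $\Pi(\mu)=\int p(\mu,\theta)\,d^3r$ is thus finite and convex, hence continuous, on $\mu<\mu_0$. With $K=\frac12f_\pi^2\int|\nabla\theta|^2$, set

$$J[\theta]=K+\sup_{\mu<\mu_0}\,[\mu N-\Pi(\mu)],\qquad I=\inf_\theta J .$$

Every density with $\int n=N$ has $\mathcal E[\theta,n]\ge J[\theta]$. Hence $I\le M(N)<\mu_0N$. Since $p(\mu_\infty,\theta)\le0$, we also have $J\ge K+\mu_\infty N$.

**2. $J$ has a minimizer.** Take a minimizing sequence. Replace each $\theta$ by its distance to $2\pi\mathbb Z$, and then by its symmetric decreasing rearrangement. This leaves $\Pi$ unchanged and, by the Pólya-Szegő inequality, does not raise $K$.

Since $K$ is bounded, the Cauchy-Schwarz inequality gives $\theta(r)\le Cr^{-1/2}$ uniformly along the sequence. By (A2.1), for each $\mu$ the functions $q(\mu,\theta)$ are supported in one fixed ball. Taking $\mu=\mu_\infty$ in $J$ then bounds $\int s$. Since $s\ge\theta^2/\pi^2$, the sequence is bounded in $H^1$.

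A subsequence converges weakly and almost everywhere. For each $\mu$, $\int q$ converges by dominated convergence, while $K$ and $\int s$ are lower semicontinuous. A supremum over $\mu$ preserves lower semicontinuity. So the limit $\theta$ has $J[\theta]=I$.

**3. The supremum is attained below $\mu_0$.** This step shows that no baryons escape to infinity. For $\lambda>1$ we have $J[\theta(\cdot/\lambda)]\ge I$. So some $\mu_\lambda<\mu_0$ satisfies

$$\lambda K+\mu_\lambda N-\lambda^3\Pi(\mu_\lambda)\ge I-(\lambda-1)^2. \tag{A2.2}$$

Also $K+\mu_\lambda N-\Pi(\mu_\lambda)\le I$. Multiply this by $\lambda^3$, subtract (A2.2), and drop the non-negative term $(\lambda^3-\lambda)K$:

$$\mu_\lambda N\le I+\frac{(\lambda-1)^2}{\lambda^3-1}.$$

Since $\Pi\ge-Q(0)\int s$, (A2.2) also bounds $\mu_\lambda$ from below as $\lambda\downarrow1$. Along a subsequence, $\mu_\lambda\to\mu_N\le I/N<\mu_0$. Passing to the limit in (A2.2) shows that $\mu_N$ attains the supremum in $J[\theta]$.

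**4. Construction of the density.** Let $n_-(\theta)$ and $n_+(\theta)$ be the smallest and largest maximizers in $p(\mu_N,\theta)$. They are the one-sided $\mu$-derivatives of $p$. As functions of position they are bounded and, by (A2.1), compactly supported. Optimality of $\mu_N$ gives

$$\int n_-\le N\le\int n_+ .$$

Set $n=n_+$ for $r<R$ and $n=n_-$ for $r>R$. By continuity, some $R$ gives $\int n=N$. Then $E(n,s)=\mu_Nn-p$ pointwise, so $\mathcal E[\theta,n]=I$. Hence $M(N)=I$, and it is attained.

The condensate is non-zero because $\mathcal E<\mu_0N$. Varying $\theta$ at fixed $n$, with $\partial_sE=Q(\rho)$, gives the first equation in (25). The second holds because $n$ maximizes $\mu_Nn-E$ pointwise. ∎

## Appendix 3: Proof of Result 5(c)

**Upper bound.** Fix $\eta>0$ and take a saturated ball of radius $R$. Outside it, let $\theta$ fall from $\theta_\infty$ to 0 according to $f_\pi\theta'=-\sqrt{2W+\eta}$. This layer has a finite thickness independent of $R$. In it, use the largest density that attains $W(\theta)$.

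The baryon number is $\frac43\pi R^3n_\infty+O(R^2)$ and is continuous in $R$, so it can be set equal to any large $N$. Then

$$\mathcal E-\mu_\infty N\le\big(4\pi R^2+O(R)\big)\,f_\pi\int_0^{\theta_\infty}\sqrt{2W+\eta}\,d\theta .$$

Let $N\to\infty$ and then $\eta\to0$.

**Lower bound.** Take the minimizer of Appendix 2. Fix $0<t<\theta_\infty$ and $\eta>0$. There is a $b>0$ such that $E\ge(\mu_\infty+b)n$ whenever $\theta\le t$ or $n\ge n_\infty+\eta$. This follows from three facts: $E/n\ge\mu_0$ for $n\le\rho_*$; $E/n\to\infty$ at large $n$; and on the remaining compact set $E/n$ is continuous with a unique minimum.

By (27), such points carry only $O(N^{2/3})$ baryons. The ball $\{\theta>t\}$ therefore has a radius $R_t$ with

$$\tfrac43\pi R_t^3\,(n_\infty+\eta)\ge N-O(N^{2/3}).$$

Everywhere, $\frac12f_\pi^2\theta'^2+E-\mu_\infty n\ge\frac12f_\pi^2\theta'^2+W\ge f_\pi\sqrt{2W}\,|\theta'|$. Integrating over $r>R_t$ gives

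$$M(N)-\mu_\infty N\ge4\pi R_t^2\,f_\pi\int_0^t\sqrt{2W}\,d\theta .$$

Let $N\to\infty$, and then $\eta\to0$ and $t\to\theta_\infty$. The two bounds give (26). ∎

## References

1. B.W.Lynn, arXiv:1005.2124.
2. D.B.Kaplan & A.E.Nelson, Phys. Lett. B175 (1986) 57.
3. B.W.Lynn, A.E.Nelson & N.Tetradis, Nucl. Phys. B345 (1990) 186.
4. B.Ritzi & G.Gelmini, arXiv:hep-ph/9610496.
5. A.E.Nelson, Phys. Lett. B240 (1990) 179; the estimate is taken as quoted in Section 9 of [1].
6. B.W.Lynn, B.J.Coffey, K.E.McGee & G.D.Starkman, arXiv:2004.01706.
7. T.Muto, arXiv:nucl-th/0702027; arXiv:0802.1110.
8. R.Balkin, J.Serra, K.Springmann, S.Stelzl & A.Weiler, arXiv:2307.14418.
9. S.A.Chin & J.D.Walecka, Phys. Lett. B52 (1974) 24.
10. K.Hebeler, J.M.Lattimer, C.J.Pethick & A.Schwenk, arXiv:1303.4662.
11. O.Komoltsev & A.Kurkela, Phys. Rev. Lett. 128 (2022) 202701.
12. P.M.Junnarkar & A.Walker-Loud, arXiv:1301.1114.
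13. S.Coleman, Nucl. Phys. B262 (1985) 263.
14. L.Modica, Arch. Rational Mech. Anal. 98 (1987) 123.
15. L.Le Treust, arXiv:1207.1017.
16. J.M.Lattimer, Annu. Rev. Nucl. Part. Sci. 62 (2012) 485.
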